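\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Exact fluctuation-dissipation ratio in trap models with finite connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the aging response of trap models in which every trap has finitely many neighbours, so that the system returns to traps it has left. The calculation is rigorous. It covers $\Z^d$ with $d\ge3$, regular trees and all other transient Cayley graphs, with activated, Glauber or Metropolis rates at any temperature $0<T<T_g$, and neutral observables with arbitrary summable correlations. The fluctuation-dissipation ratio becomes a linear function of the ratio of the two times. Its limiting value $X_\infty$ is an average of the correlations of the observable over the heat dissipated by an electric current flowing from a deep trap to infinity. In the Bouchaud model with an uncorrelated observable, the mean-field value of $X_\infty$ is multiplied by P\'olya's escape probability, in every dimension $d\ge1$. In the Barrat-M\'ezard model a plain shift of the energies gives an $X_\infty$ that can be positive, zero or negative.
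\end{abstract}

\section{Introduction}

A glass cooled below its transition temperature does not reach equilibrium. Its relaxation slows down as it grows older, and its response to a weak field is no longer fixed by its spontaneous fluctuations. One would like to know which features of this behaviour are shared by different glasses and which reflect details of the dynamics.

Trap models \cite{B92,BM95} are simple enough for this question to have an exact answer. The departure from the fluctuation-dissipation theorem (FDT) is measured by the fluctuation-dissipation ratio (FDR)
\begin{equation}
X(t,s)=\frac{T R(t,s)}{\partial_s C(t,s)},\qquad t>s,
\end{equation}
where $C$ and $R$ are the correlation and response of an observable $M$. Its limit $X_\infty$ for $t\gg s$ is a candidate for defining an effective temperature $T/X_\infty$. One speaks of one-step (1S) behaviour when $X$ takes a constant value different from one throughout the aging regime. The plot of $\chi(t,s)=\int_s^tR(t,s')ds'$ against $C$ (the FD plot) is then straight there.

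For purely activated rates Fielding and Sollich found $X_\infty=0$ \cite{FS02}. Ritort \cite{R03}, extending work of Bouchaud and Dean \cite{BD95}, let a field $h$ multiply the rate of the jump $x\to y$ by $e^{\beta h(\gamma M_y-\mu M_x)}$. He obtained
\begin{equation}
TR=\gamma\,\partial_sC-\mu\,\partial_tC,\qquad X_\infty=\gamma. \label{mf}
\end{equation}
Sollich showed that this relation between $R$ and $C$ holds for any mean-field rates perturbed in this way \cite{S03}. He also found that shifting the energies in the Barrat-M\'ezard model gives $X_\infty=0$, and that observables which decorrelate only partly at each jump behave differently \cite{S03,S06}. In all these calculations a trap is never visited twice. For general Markov processes (\ref{mf}) acquires an extra term, the asymmetry \cite{D05,LCZ05}, which has to be evaluated model by model. Junier and Kurchan \cite{JK04} argued, with numerical support, that under local dynamics smooth observables obey the FDT, while rugged ones obey (\ref{mf}) with coefficients that depend on the observable.

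On lattices the aging of correlations is well understood \cite{FIN02,BCM06,BC07,GS14}, and so is the response of the position to a force in one dimension \cite{BB03,M03}. The Barrat-M\'ezard model has been studied on sparse networks in \cite{TPS20}. To our knowledge the counterpart of (\ref{mf}) at finite connectivity has not been derived.

We derive it here. On any transient Cayley graph we prove that in the aging regime
\begin{equation}
TR\simeq X_\infty\,\partial_sC-(\sigma-X_\infty)\,\partial_tC,\qquad X_\infty=\sum_x\nu_x\,\av{M_0M_x}. \label{intro}
\end{equation}
Here $\sigma=\gamma+\mu$ for Ritort's rates and $\sigma=1$ for a shift of the energies. The weights $\nu_x$ are given in (\ref{nu}) in terms of an electrical network. Equation (\ref{mf}) is recovered for uncorrelated observables in the Bouchaud model when the dimension tends to infinity. At finite connectivity $X_\infty$ remains independent of $\mu$, but it depends on the graph and on the observable.

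\section{Trap models on a graph: definitions and exact expressions}
\label{defs}

The traps are the vertices of a Cayley graph of an infinite group, with finite degree $z$, origin $0$ and distance $|x|$ from the origin. Examples are $\Z^d$ and the $z$-regular tree. The graph is called transient or recurrent according to the behaviour of simple random walk on it. The energies $E_x\le0$ are independent, with density $T_g^{-1}e^{E/T_g}$. The depths $\tau_x=e^{-\beta E_x}$ then satisfy
\begin{equation}
{\rm Prob}(\tau_x>r)=r^{-\alpha}\quad(r\ge1),\qquad \alpha=T/T_g\in(0,1).
\end{equation}
The system starts at the origin and jumps between neighbours $x\sim y$ at rate
\begin{equation}
w(x\to y)=\frac{c_{xy}}{\tau_x},\qquad c_{xy}=c(\tau_x,\tau_y). \label{rates}
\end{equation}
The function $c$ is symmetric, nondecreasing in each argument, and obeys $0<c_0\le c(\tau,\tau')\le\min(\tau,\tau')$. The Bouchaud model (BM) has $c=1$. The Barrat-M\'ezard model (BMM), with Glauber rates, has $c=\tau\tau'/(\tau+\tau')$. Metropolis rates have $c=\min(\tau,\tau')$.

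The observable $M_x$ is neutral: it is a translation invariant random field of zero mean, independent of the depths. Its covariance $K_x=\av{M_0M_x}$ satisfies $K_0=1$ and $\sum_x|K_x|<\infty$. Brackets denote the average over depths and observable, and $\av{\cdot\,;\Xi}$ is the average restricted to an event $\Xi$. The field acts on the rates through
\begin{equation}
\partial_h\ln w(x\to y)\big|_{h=0}=\beta\,(a_{xy}M_x+a_{yx}M_y-\sigma M_x), \label{pert}
\end{equation}
where $a_{xy}=a(\tau_x,\tau_y)$ is bounded and has a limit when either argument tends to infinity. Ritort's rates have $a=\gamma$ and $\sigma=\gamma+\mu$. The energy shift $E_x\to E_x-hM_x$ has $a=\partial\ln c/\partial\ln\tau$ and $\sigma=1$. Detailed balance with respect to the shifted energies holds to first order exactly when $\sigma=1$.

We use standard facts on electrical networks \cite{LP16}. We also use the mass transport identity $\sum_x\av{\Psi(0,x)}=\sum_x\av{\Psi(x,0)}$, valid for translation covariant $\Psi$ that are nonnegative or absolutely summable in mean. The sign $\lesssim$ means inequality up to a constant independent of the times and of the disorder.

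Let $P_t(x,y)$ be the propagator and put $\theta=t-s$. The correlation is $C=\av{\sum_{x,y}P_s(0,x)M_xP_\theta(x,y)M_y}$, and first order perturbation theory gives
\[
R=\Av{\sum_{x\sim y}\sum_{y'}P_s(0,x)\,\partial_hw(x\to y)\,[P_\theta(y,y')-P_\theta(x,y')]\,M_{y'}},
\]
where the first sum is over ordered pairs. Define
\begin{equation}
f_s(x)=\frac1{\tau_x}\sum_yP_s(y,x)=\sum_y\frac{P_s(x,y)}{\tau_y},\qquad Q_\theta(x)=P_\theta(x,0).
\end{equation}
The two forms of $f_s$ agree by detailed balance. Note that $0<f_s\le1$ and $\av{\tau_xf_s(x)}=1$. We average over $M$ and use mass transport to place the final trap at the origin. The backward equation $\tau_x\partial_\theta Q_\theta(x)=\sum_yc_{xy}[Q_\theta(y)-Q_\theta(x)]$ then gives
\begin{align}
C&=\sum_xK_x\av{\tau_xf_s(x)Q_\theta(x)}, \label{C}\\
TR&=-\sigma\,\partial_tC+A,\qquad A=-\sum_e\av{c_eb_e\,\nabla_ef_s\,\nabla_eQ_\theta}. \label{R}
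\end{align}
Here $e=\{x,y\}$ runs over edges, $\nabla_eF=F(y)-F(x)$ and $b_e=a_{xy}K_x+a_{yx}K_y$. The numbers $\sup|b_e|$ are summable. Equation (\ref{R}) is a form of the general response formula of \cite{D05,LCZ05}, and the problem is to evaluate $A$.

We need some spectral bounds. For a translation covariant field $F(x)$ let
\[
D(F)=\frac12\sum_{y\sim0}\av{c_{0y}[F(y)-F(0)]^2},\qquad \cE_\lambda(F)=\lambda\av{\tau F^2}+D(F),
\]
where a field without argument is evaluated at the origin. For any edge, $\av{c_e(\nabla_eF)^2}\le2D(F)$. The operator $HF(x)=\tau_x^{-1}\sum_yc_{xy}[F(x)-F(y)]$ is bounded and self-adjoint for the norm $\av{\tau F^2}^{1/2}$, and its quadratic form is $D$. We have $f_s=e^{-sH}\tau^{-1}$. Hence $u_\lambda=\int_0^\infty e^{-\lambda s}f_s\,ds$ satisfies
\begin{equation}
\cE_\lambda(u_\lambda,F)=\av F \label{weak}
\end{equation}
for all $F$ of finite norm, and $\av{u_\lambda}=\int d{\cal N}(\omega)/(\lambda+\omega)$, where ${\cal N}$ is the spectral measure of $\tau^{-1}$. Put $U_s=\int_0^sf_{s'}ds'$. Both $s^{k+1}\omega^ke^{-2s\omega}$ and $(1-e^{-s\omega})^2/\omega$ are $\lesssim(\omega+1/s)^{-1}$, so for each $k\ge0$
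\begin{equation}
s^{2k+1}\av{\tau(\partial_s^kf_s)^2}+s^{2k+2}D(\partial_s^kf_s)+D(U_s)\lesssim\av{u_{1/s}}. \label{fb}
\end{equation}
In a fixed sample $Q_\theta=e^{-\theta H}\delta_0$, and the spectral theorem in $\ell^2(\tau)$ gives
\begin{equation}
\theta^{2k}\sum_x\tau_x[\partial_\theta^kQ_\theta(x)]^2+\theta^{2k+1}\sum_ec_e(\nabla_e\partial_\theta^kQ_\theta)^2\lesssim\tau_0. \label{Qb}
\end{equation}

Finally we introduce the network of an infinitely deep trap. Set $\tau_0=\infty$ and denote the resulting coefficients by $c^\infty,a^\infty,b^\infty$. The conductance from the origin to infinity is
\begin{equation}
\kappa=\inf\Bigl\{\sum_ec_e^\infty(\nabla_e\varphi)^2:\ \varphi(0)=1,\ \varphi\text{ finitely supported}\Bigr\}. \label{kappa}
\end{equation}
It is positive on transient graphs and zero on recurrent ones. Minimizing sequences converge in energy and pointwise to the voltage $v(x)$, which is the probability of ever reaching $0$ from $x$.

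For finite $\tau_0$, let $\zeta$ be the hitting time of the origin and $v_\eta(x)={\bf E}_xe^{-\eta\zeta}$, where ${\bf E}_x$ averages over trajectories from $x$. This function minimizes $\sum_ec_e(\nabla_e\varphi)^2+\eta\sum_{x\ne0}\tau_x\varphi(x)^2$ subject to $\varphi(0)=1$. The minimum is $\kappa_\eta=\sum_{y\sim0}c_{0y}[1-v_\eta(y)]$, and the backward equation gives
\begin{equation}
\hat Q_\eta(x)\equiv\int_0^\infty e^{-\eta\theta}Q_\theta(x)\,d\theta=\frac{\tau_0\,v_\eta(x)}{\eta\tau_0+\kappa_\eta}. \label{Qhat}
\end{equation}
If $\eta\to0$ and $\tau_0\to\infty$ with the other depths fixed, then
\begin{equation}
\kappa_\eta\to\kappa,\qquad v_\eta(x)\to v(x). \label{vlim}
\end{equation}
Indeed, finitely supported trial functions give $\limsup\kappa_\eta\le\kappa$. Also $c_e/c_e^\infty\to1$ uniformly in $e$, and $v_\eta\in\ell^2(\tau)$ is a limit in energy of finitely supported functions. So $v_\eta$ is a minimizing sequence for (\ref{kappa}).

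\section{The aging regime on transient graphs}
\label{aging}

In this section the graph is transient. We find the density near a deep trap, and then evaluate (\ref{C}) and (\ref{R}) by splitting the average according to $\tau_0$.

Fix $L$ with $z^3L^{-\alpha}<1$. Let $S_x$ consist of $x$ and all sites joined to it by a path whose sites other than $x$ have depth larger than $L$. The set $S_x$ does not depend on $\tau_x$, and the edges of its boundary $\partial S_x$ have conductance at most $L$. By comparison with a subcritical branching process, $|S_x|$ has finite moments of all orders. Write $S=S_0$. The indicator of $S$ gives $\kappa\le zL|S|$, so the constants
\begin{equation}
m=\av{\kappa^{1-\alpha}},\qquad B=\int_0^\infty\frac{\alpha r^{-\alpha}}{1+r}\,dr=\frac{\pi\alpha}{\sin\pi\alpha}
\end{equation}
are finite and positive. Put $\Lambda=Bm\lambda^\alpha$.

\subsection{The density near a deep trap}

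We approximate $u_\lambda$ by matching a trial potential with a trial current. The idea is borrowed from the theory of media with many small holes \cite{CM82}.

{\em Trial potential.} Let $v_n$ be the minimizer of (\ref{kappa}) among functions that vanish for $|x|\ge n$. Put $\varphi_n=v_n$ if $|S|\le n$, and $\varphi_n=1_S$ otherwise. The energy $\tilde\kappa_n$ of $\varphi_n$ is independent of $\tau_0$ and at most $zL|S|$. As $n\to\infty$ we have $\tilde\kappa_n\to\kappa$ and $\varphi_n\to v$. With a superscript $x$ for the same objects centred at $x$, define
\[
q_x=\frac{\lambda\tau_x}{\lambda\tau_x+\tilde\kappa_n^x},\qquad W(y)=1-\max_x\,q_x\varphi_n^x(y).
\]
By mass transport $1-\av W\le\av{q_0\sum_y\varphi_n(y)}$, which vanishes as $\lambda\to0$. Moreover $0\le W(0)\le1-q_0$ and $(\nabla_eW)^2\le\sum_xq_x^2(\nabla_e\varphi_n^x)^2$. Since $c\le c^\infty$, mass transport gives
\begin{equation}
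\cE_\lambda(W)\le\av{\lambda\tau_0(1-q_0)^2+q_0^2\tilde\kappa_n}
=\Av{\frac{\lambda\tau_0\tilde\kappa_n}{\lambda\tau_0+\tilde\kappa_n}}\le B\lambda^\alpha\av{\tilde\kappa_n^{1-\alpha}}. \label{W}
\end{equation}

{\em Trial current.} Fix $n$ and $\delta>0$. Call $x$ marked if $\tau_x>\delta/\lambda$ and no other site within distance $2n$ is that deep. The balls of radius $n$ around marked sites are disjoint.

Use now the actual conductances $c_e$. Let $\hat\kappa$ be the smaller of $n$ and the conductance from $0$ to the sphere $|y|=n$. Then $\hat\kappa\le zL|S|$. For $1\le j\le n$, the unit current from $0$ to the grounded sphere $|y|=j$ has energy at most $1/\hat\kappa$, and it exits with a probability distribution $\psi_j$. Let $\psi=n^{-1}\sum_j\psi_j$. Let $D_n$ be the sum of $c_e(\nabla_eF)^2$ over the edges of the ball of radius $n$. Pairing the currents with $\nabla F$ and applying the Cauchy-Schwarz inequality twice,
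\[
\Bigl|\sum_y\psi(y)F(y)\Bigr|\le|F(0)|+\Bigl(\frac{D_n}{\hat\kappa}\Bigr)^{1/2}
\le\Bigl(\frac1{\lambda\tau_0}+\frac1{\hat\kappa}\Bigr)^{1/2}\bigl(\lambda\tau_0F(0)^2+D_n\bigr)^{1/2}.
\]
Put $g_0=\lambda\tau_0\hat\kappa/(\lambda\tau_0+\hat\kappa)$ if the origin is marked, and $g_0=0$ otherwise. The charge density $\rho(y)=\sum_xg_x\psi^x(y)$ has mean $\bar g=\av{g_0}$. The last inequality, mass transport and the disjointness of the balls give
\begin{equation}
\av{\rho F}=\Av{g_0\sum_y\psi(y)F(y)}\le\bar g^{1/2}\,\cE_\lambda(F)^{1/2}. \label{dual}
\end{equation}

Next we replace $\rho$ by its mean. Let $-\Delta\ge0$ be the Laplacian with unit conductances and $G$ its Green function. Write $\rho-\bar g=(\epsilon-\Delta)Z$, apply the Cauchy-Schwarz inequality to the form of $\epsilon-\Delta$, and let $\epsilon\to0$. This gives
\begin{equation}
\av{(\rho-\bar g)F}^2\le\frac{D(F)}{c_0}\sum_yG(0,y)\,{\rm Cov}\bigl(\rho(0),\rho(y)\bigr). \label{cov}
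\end{equation}
The sum is finite because $\rho$ has a finite range of dependence. Expand it in pairs of centres $x,x'$. The finitely many nonzero terms with $x\ne x'$ are $O(\lambda^{2\alpha})$ at fixed $n,\delta$. The terms with $x=x'$ add up to at most
\[
\Av{g_0^2\sum_{y,y'}\psi(y)\psi(y')G(y,y')}\le\epsilon_n\av{g_0^2},\qquad
\epsilon_n=\frac1{n^2}\sum_{j,j'=1}^n\ \sup_{|y|\ge|j-j'|}G(0,y).
\]
The $k$-step probabilities of simple random walk obey $p_k(0,y)\le p_{2\lfloor k/2\rfloor}(0,0)$ and vanish for $k<|y|$. By transience $G(0,y)\to0$ at infinity, so $\epsilon_n\to0$. Also $g_0\le\min(\lambda\tau_0,zL|S|)$, so $\av{g_0^2}\lesssim\lambda^\alpha$ uniformly in $n$ and $\delta$.

Take $F=u_\lambda$, for which $\cE_\lambda(u_\lambda)=\av{u_\lambda}$. Then (\ref{dual}) and (\ref{cov}) yield
\[
\av{u_\lambda}^{1/2}\le\bar g^{-1/2}+\bar g^{-1}\bigl[{\rm const}\cdot\epsilon_n\lambda^\alpha+O(\lambda^{2\alpha})\bigr]^{1/2}.
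\]
Let $\lambda\to0$, then $\delta\to0$, then $n\to\infty$. By Fatou's lemma the lower limit of $\bar g/\lambda^\alpha$ is at least $Bm$. Hence
\begin{equation}
\limsup_{\lambda\to0}\Lambda\av{u_\lambda}\le1,\qquad \av{u_\lambda}\lesssim\lambda^{-\alpha}\quad\text{for all }\lambda>0, \label{u}
\end{equation}
where for large $\lambda$ we used $u_\lambda\le1/\lambda$.

{\em Matching.} By (\ref{weak}), $\cE_\lambda(\Lambda u_\lambda-W)=\Lambda^2\av{u_\lambda}-2\Lambda\av W+\cE_\lambda(W)$. Together with (\ref{W}) and (\ref{u}) this gives
\begin{equation}
\limsup_{\lambda\to0}\frac{\cE_\lambda(\Lambda u_\lambda-W)}{\Lambda}\le\frac{\av{\tilde\kappa_n^{1-\alpha}}}{m}-1\ \longrightarrow\ 0\qquad(n\to\infty). \label{match}
\end{equation}
Introduce a large time scale $\ell$ and put $\lambda=\lambda'/\ell$. Condition on $r=\tau_0/\ell\in[\varepsilon,1/\varepsilon]$, an event whose probability is proportional to $\ell^{-\alpha}$. The conditional mean squares of $\Lambda u_\lambda-W$ at the origin, and of its gradient on any edge, are then bounded by a constant times the ratio in (\ref{match}). Summing along a path, the same is true at any fixed site $x$. As $\ell\to\infty$ each $q_y$ with $y\ne0$ vanishes, so $W(x)\to1-q_0\varphi_n(x)$. Letting $n\to\infty$ afterwards, we conclude that
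\begin{equation}
\Lambda u_\lambda(x)\to1-\frac{\lambda'r}{\lambda'r+\kappa}\,v(x) \label{local}
\end{equation}
in conditional probability.

\subsection{Traps with depth up to the order of the age}

Let $\cC_I(s,\theta)$ and $\cA_I(s,\theta)$ be the contributions of the event $\tau_0/\ell\in I$ to $C$ and to $\ell A$, at waiting time $\ell s$ and time difference $\ell\theta$. For these rescaled functions $\partial_s$ is taken at fixed $\theta$. Suppose $I\subset(0,r]$. We apply the Cauchy-Schwarz inequality to (\ref{C}) and (\ref{R}), using (\ref{fb}), (\ref{Qb}), (\ref{u}) and $\av{\tau_0;\tau_0\le r\ell}\lesssim(r\ell)^{1-\alpha}$. For all $j,k\ge0$ this gives
\begin{equation}
\begin{aligned}
|\partial_s^j\partial_\theta^k\cC_I|&\lesssim r^{(1-\alpha)/2}\,s^{(\alpha-1)/2-j}\,\theta^{-k},\\
|\partial_s^j\partial_\theta^k\cA_I|&\lesssim r^{(1-\alpha)/2}\,s^{\alpha/2-1-j}\,\theta^{-1/2-k}.
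\end{aligned}\label{smooth}
\end{equation}
In particular the shallow traps, $I=(0,\varepsilon)$, contribute $O(\varepsilon^{(1-\alpha)/2})$.

Now take $I=[\varepsilon,1/\varepsilon]$. By (\ref{smooth}), $\cC_I$ and $\cA_I$ converge along subsequences, locally uniformly and with all their derivatives. The bounds with $j=k=0$ are integrable against $e^{-\lambda's-\eta'\theta}$. It is therefore enough to find the limits of the double Laplace transforms. With $\eta=\eta'/\ell$ these transforms are
\begin{align*}
\hat\cC_I&=\frac1{\eta'\Lambda}\sum_xK_x\Av{\frac{\tau_x}\ell\,\Lambda u_\lambda(x)\,\eta\hat Q_\eta(x);\ \frac{\tau_0}\ell\in I},\\
\hat\cA_I&=-\frac1{\eta'\Lambda}\sum_e\Av{c_eb_e\,\nabla_e(\Lambda u_\lambda)\,\nabla_e(\eta\hat Q_\eta);\ \frac{\tau_0}\ell\in I}.
\end{align*}
Condition on $r=\tau_0/\ell\in I$. By (\ref{Qb}), the factors $(\tau_x/\ell)^{1/2}\eta\hat Q_\eta(x)$ and $c_e^{1/2}\nabla_e(\eta\hat Q_\eta)$ are bounded. By (\ref{u}), the factors $(\tau_x/\ell)^{1/2}\Lambda u_\lambda(x)$ and $c_e^{1/2}\nabla_e(\Lambda u_\lambda)$ are bounded in mean square. Both bounds are uniform in $x$, $e$ and $\ell$. So we may pass to the limit inside the averages and, since $K$ is summable, inside the sums.

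By (\ref{Qhat}) and (\ref{vlim}), $\eta\hat Q_\eta(x)\to\eta'rv(x)/(\eta'r+\kappa)$. For $x\ne0$ we have $\tau_x/\ell\to0$. Using (\ref{local}) and writing $J=\sum_ec_e^\infty b_e^\infty(\nabla_ev)^2$, we find
\begin{equation}
\begin{pmatrix}\hat\cC_I\\ \hat\cA_I\end{pmatrix}\to\frac1{Bm}\Av{\int_I\frac{\alpha\,dr}{r^{1+\alpha}}\,
\frac{\lambda'^{-\alpha}}{(\lambda'+\kappa/r)(\eta'+\kappa/r)}\begin{pmatrix}\kappa\\ \lambda'J\end{pmatrix}}. \label{laplace}
\end{equation}
The second fraction in the integrand is the transform of
\[
\Phi_\omega(s,\theta)=\frac1{\Gamma(\alpha)}\int_0^sy^{\alpha-1}e^{-\omega(s+\theta-y)}\,dy,\qquad\omega=\kappa/r.
\]
Since $\Phi_\omega$ vanishes at $s=0$, multiplication by $\lambda'$ corresponds to $\partial_s$. In the variable $\omega$ the measure in (\ref{laplace}) is $\alpha\kappa^{-\alpha}\omega^{\alpha-1}d\omega$, and
\begin{equation}
\frac\alpha B\int_0^\infty\omega^{\alpha-1}\Phi_\omega\,d\omega=\Pi\Bigl(\frac s{s+\theta}\Bigr),\qquad
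\Pi(y)=\frac{\sin\pi\alpha}\pi\int_0^y\frac{dy'}{y'^{\,1-\alpha}(1-y')^\alpha}.
\end{equation}
The integral over $\omega$ and its derivatives converge absolutely, and $|J|\lesssim\kappa$. Letting $\ell\to\infty$ and then $\varepsilon\to0$, we obtain
\begin{equation}
\cC_I\to\Pi\Bigl(\frac s{s+\theta}\Bigr),\qquad \cA_I\to\frac{\av{\kappa^{-\alpha}J}}m\,\partial_s\Pi\Bigl(\frac s{s+\theta}\Bigr). \label{middle}
\end{equation}
The convergence is locally uniform for $s,\theta>0$ and includes the first derivatives of $\cC_I$.

\subsection{Deeper traps}

It remains to discard $\tau_0>\ell/\varepsilon$, where (\ref{smooth}) is too weak. Conservation of probability, in the original time units, reads
\[
\tau_xf_s(x)=1+\sum_{y\sim x}c_{xy}[U_s(y)-U_s(x)].
\]
Let $Y_x=|S_x|+L\sum_{e\in\partial S_x}|\nabla_eU_s|$. Summing over $S_x$ gives $\tau_xf_s(x)\le Y_x$.

The same quantity bounds the current through an edge $e=\{x,y\}$ with $U_s(x)>U_s(y)$. If $y\notin S_x$, then $c_e|\nabla_eU_s|\le Y_x$ by definition. If $y\in S_x$, sum the conservation law over $V=\{x'\in S_x:U_s(x')\ge U_s(x)\}$. The net outflow from $V$ is at most $|V|$, and every edge from $V$ to $S_x\setminus V$, including $e$, carries a positive outflow. So again $c_e|\nabla_eU_s|\le Y_x$.

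By counting paths, the conditional probability of $e\in\partial S_x$ given $\tau_0$ is $\lesssim(zL^{-\alpha})^{{\rm dist}(x,e)}$. By the choice of $L$, the square roots of these bounds are summable over $e$. The Cauchy-Schwarz inequality and $D(U_s)\lesssim s^\alpha$ now give, for $s\lesssim\ell$ and $r\ge1$,
\[
\av{Y_x;\tau_0>r\ell}\lesssim(r\ell)^{-\alpha}+s^{\alpha/2}(r\ell)^{-\alpha/2}\lesssim r^{-\alpha/2},
\]
uniformly in $x$. Return to rescaled times and take $I_j=(2^j,2^{j+1}]$, $j\ge0$. Since $0\le Q_\theta\le1$, for bounded $s$ and all $\theta>0$ we have
\begin{equation}
|\cC_{I_j}|+\Bigl|\int_0^s\cA_{I_j}(s',\theta)\,ds'\Bigr|\lesssim2^{-j\alpha/2}. \label{deep}
\end{equation}
On the other hand, by (\ref{smooth}) the derivatives of any fixed order grow at most like $2^{j/2}$. On a compact interval the supremum norm obeys the interpolation inequality
\[
\|\phi'\|\lesssim\|\phi\|^{1-1/k}\bigl(\|\phi\|+\|\phi^{(k)}\|\bigr)^{1/k}.
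\]
Apply it to the two functions in (\ref{deep}), with $k\ge2(1+\alpha)/\alpha$. For $s$ in a compact subset of $(0,\infty)$ this yields
\begin{equation}
|\partial_s\cC_{I_j}|+|\cA_{I_j}|\lesssim2^{-j\alpha/4}\,(1+\theta^{-1/2}). \label{deep2}
\end{equation}
In the same way $|\partial_\theta\cC_{I_j}|\lesssim2^{-j\alpha/4}$ when $\theta$ also lies in such a subset. Summing over $j$, with $1/\varepsilon$ a power of two, the traps deeper than $\ell/\varepsilon$ contribute $O(\varepsilon^{\alpha/4})$.

\subsection{The fluctuation-dissipation ratio}

We have shown that (\ref{middle}) holds for the full averages. In the variables $t,s$ this says that $C\to\Pi(s/t)$, together with its first derivatives, and that $t\,[A-X_\infty(\partial_s+\partial_t)C]\to0$, with $X_\infty=\av{\kappa^{-\alpha}J}/m$. Inserting this in (\ref{R}) proves (\ref{intro}), with an error $o(1/t)$.

This is our main result. {\em On every transient Cayley graph, for all rates, observables and perturbations of Sec.~\ref{defs} and all $0<T<T_g$, as $t\to\infty$ with $s/t$ in a compact subset of $(0,1)$,}
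\begin{equation}
X(t,s)=X_\infty+(\sigma-X_\infty)\frac st+o(1),\qquad X_\infty=\sum_x\nu_xK_x, \label{main}
\end{equation}
{\em where}
\begin{equation}
\nu_x=\frac1{\av{\kappa^{1-\alpha}}}\Av{\kappa^{-\alpha}\sum_{y\sim x}a_{xy}^\infty\,c_{xy}^\infty\,[v(x)-v(y)]^2}. \label{nu}
\end{equation}

The FD plot follows as well. By (\ref{R}),
\[
T\chi(t,s)=\sigma[1-C(t,s)]+\int_s^t\bigl[A-\sigma(\partial_{s'}+\partial_t)C\bigr](t,s')\,ds'.
\]
By (\ref{smooth}) and (\ref{deep2}) the integrand is $\lesssim[t(t-s')]^{-1/2}$. Dominated convergence gives, for $s/t\to y$,
\begin{equation}
C\to\Pi(y),\qquad T\chi\to X_\infty[1-\Pi(y)]+(\sigma-X_\infty)\int_y^1y'\,\Pi'(y')\,dy'. \label{plot}
\end{equation}
The curve ends at $T\chi=X_\infty+\alpha(\sigma-X_\infty)$ when $C\to0$. The arcsine form of $C$ is the familiar one \cite{BD95,BCM06,GS14}. The new content of (\ref{main})--(\ref{plot}) is the response.

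\section{The Bouchaud model (BM)}

For $c=1$ the network is not random. The voltage is the hitting probability of simple random walk, and $\kappa=zp$, where $p$ is the probability that the walk never returns to its starting point. For Ritort's rates (\ref{nu}) gives
\begin{equation}
X_\infty=\frac\gamma\kappa\sum_{e=\{x,y\}}(K_x+K_y)\,(\nabla_ev)^2,
\end{equation}
which does not depend on $\mu$ or on the temperature.

For the rest of this section the observable is uncorrelated, $K_x=\delta_{x,0}$, and the graph is $\Z^d$ or a regular tree. Then $v(y)=1-p$ for every $y\sim0$. In the transient case we get
\begin{equation}
TR\simeq\gamma p\,\partial_sC-[\mu+\gamma(1-p)]\,\partial_tC,\qquad X_\infty=\gamma p. \label{BM}
\end{equation}
The classical values are $p\approx0.6595$ on $\Z^3$, $p\approx0.8068$ on $\Z^4$ and $p=(z-2)/(z-1)$ on the tree. As $d$ or $z$ tends to infinity, $p\to1$ and we recover (\ref{mf}).

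\subsection{The limit at fixed waiting time}

In \cite{R03} $X_\infty$ is defined by letting $t\to\infty$ at fixed $s$. We now take this limit, allowing recurrent graphs as well. Equations (\ref{C}) and (\ref{R}) reduce to
\begin{equation}
\begin{aligned}
\partial_sC&=\sum_{y\sim0}\av{f_s(y)Q_\theta(0)-f_s(0)Q_\theta(y)},\\
TR&=\sum_{y\sim0}\av{[\gamma f_s(y)+\mu f_s(0)]\,[Q_\theta(0)-Q_\theta(y)]}.
\end{aligned}\label{BMexact}
\end{equation}
Put $\eta=1/\theta$ and $\tau_*=\theta\kappa_\eta$. In the BM, $\kappa_\eta\le z$ is independent of $\tau_0$ and increasing in all the other depths. The variational formula shows that $\tau_*$ is at least its value for $\tau\equiv1$, which diverges as $\theta\to\infty$ because the graph is infinite.

The function $Q_\theta(0)$ is an average of $e^{-\theta\omega}$ over a spectral probability measure. By (\ref{Qhat}), the average of $1/(1+\theta\omega)$ is $\tau_0/(\tau_0+\tau_*)$. Hence
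\begin{equation}
1-\frac{2\tau_*}{\tau_0+\tau_*}\le Q_\theta(0)\le\frac{\tau_0}{\tau_0+\tau_*}. \label{two}
\end{equation}
Decomposing at the hitting time $\zeta$,
\begin{equation}
Q_\theta(0)-Q_\theta(y)={\bf P}_y(\zeta>\theta)\,Q_\theta(0)-{\bf E}_y[Q_{\theta-\zeta}(0)-Q_\theta(0);\zeta\le\theta]. \label{hit}
\end{equation}
This is a difference of two nonnegative terms. Its sum over $y\sim0$ equals $-\tau_0\partial_\theta Q_\theta(0)\ge0$, so the second terms add up to less than the first. Since ${\bf P}_y(\zeta>\theta)\le2[1-v_\eta(y)]$, it follows that
\begin{equation}
\sum_{y\sim0}|Q_\theta(0)-Q_\theta(y)|\le4\kappa_\eta\,Q_\theta(0). \label{grad}
\end{equation}

Fix $s>0$, so that constants may depend on it. The master equation gives $f_s(y)\ge e^{-zs}/\tau_y$ and $f_s(0)\le(1+zs)/\tau_0$. We use Harris's inequality, which states that two increasing functions of independent variables are positively correlated \cite{H60}. By (\ref{two}), $Q_\theta(0)\ge1/2$ when $\tau_0\ge3\tau_*$, so
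\[
\av{f_s(y)Q_\theta(0)}\gtrsim\av{\tau_y^{-1}\tau_*^{-\alpha}}\gtrsim\av{\tau_*^{-\alpha}}.
\]
By (\ref{two}) and (\ref{grad}), the terms of (\ref{BMexact}) containing $f_s(0)$ are $\lesssim\av{1/\tau_*}=o(\av{\tau_*^{-\alpha}})$. We claim that
\begin{equation}
\av{|Q_\theta(0)-Q_\theta(y)-p\,Q_\theta(0)|}=o(\av{\tau_*^{-\alpha}}). \label{claim}
\end{equation}

On a recurrent graph $p=0$. By (\ref{two}), (\ref{grad}) and Harris's inequality, the left side is $\lesssim\av{\kappa_\eta\tau_*^{-\alpha}}\le\av{\kappa_\eta}\av{\tau_*^{-\alpha}}$, and $\av{\kappa_\eta}\to0$ by (\ref{vlim}).

On a transient graph $\kappa\theta\le\tau_*\le z\theta$. Put $\tau_0=r\theta$. Equations (\ref{Qhat}) and (\ref{vlim}) show that the spectral law of $\theta\omega$ concentrates at $\kappa/r$. So $Q_{\theta-\zeta}(0)\to e^{-\kappa/r}$ for any finite $\zeta$. The law of $\zeta$ does not involve $\tau_0$, and ${\bf P}_y(\zeta=\infty)=p$. By (\ref{hit}) the quantity averaged in (\ref{claim}) tends to zero. It is $\lesssim\min(1,r)$, which is integrable against the law $\theta^{-\alpha}\alpha r^{-\alpha-1}dr$ of $r$. Dominated convergence proves the claim.

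Inserting (\ref{claim}) in (\ref{BMexact}) we conclude that, {\em on $\Z^d$ for every $d\ge1$ and on every regular tree,}
\begin{equation}
\lim_{t\to\infty}X(t,s)=\gamma p\qquad\text{\em for every }s>0. \label{fixed}
\end{equation}
In one and two dimensions the limit is zero, whatever the value of $\gamma$.

\subsection{The aging regime in one and two dimensions}

The relation between $R$ and $C$ in (\ref{BM}) also extends to $d=1,2$, with $p=0$. Let $s/t$ lie in a compact subset of $(0,1)$. By (\ref{R}), (\ref{fb}), (\ref{two}) and (\ref{grad}),
\begin{equation}
A^2\lesssim D(f_s)\,\av{\kappa_\eta^2Q_\theta(0)^2}\lesssim t^{-2-\alpha}\av{u_{1/s}}\av{\kappa_\eta}. \label{A2}
\end{equation}
Set $\Omega=t^{\alpha/(1+\alpha)}$ for $d=1$ and $\Omega=\ln t$ for $d=2$. We bound the two averages in turn.

Take as trial function for $\kappa_\eta$ the voltage of a ball of radius $n$. Its energy is $\lesssim1/n$ for $d=1$ and $\lesssim1/\ln n$ for $d=2$. The remaining term is at most $\eta\sum_{0<|x|<n}\tau_x$, and for $y>0$
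\[
\Av{\min\Bigl(1,\frac\eta y\sum_{0<|x|<n}\tau_x\Bigr)}\lesssim n^d(\eta/y)^\alpha.
\]
For $d=1$, the choice $n=\lceil1/y\rceil$ gives ${\rm Prob}(\kappa_\eta>{\rm const}\cdot y)\lesssim(\Omega y)^{-1-\alpha}$ for $y\le1$. For $d=2$ take $n=\lceil t^{\alpha/4}\rceil$ and $y=1$. Since $\kappa_\eta\le z$, in both cases $\av{\kappa_\eta}\lesssim1/\Omega$.

Next let $l_r(x)$ be the local times of the walk with unit jump rates. A time change gives $u_\lambda=\int_0^\infty dr\,{\bf E}\exp[-\lambda\sum_x\tau_xl_r(x)]$. We have $\av{e^{-y\tau}}\le e^{-{\rm const}\cdot y^\alpha}$, and H\"older's inequality gives $\sum_xl_r^\alpha\ge r^{2-\alpha}(\sum_xl_r^2)^{\alpha-1}$. Let $G_r={\bf E}\,l_r(0)$, which is of order $\sqrt r$ for $d=1$ and $\ln r$ for $d=2$. The Markov property gives ${\bf E}\,l_r(0)^k\le k!\,G_r^k$. Writing $\sum_xl_r^2$ as a double time integral and using Minkowski's inequality, we get $\|\sum_xl_r^2\|_4\lesssim rG_r$. With $e^{-y}\lesssim y^{-4}$ it follows that
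\[
\av{u_{1/s}}\lesssim N+\int_N^\infty\bigl(t^{-\alpha}rG_r^{\alpha-1}\bigr)^{-4}dr\lesssim N,\qquad N=t^\alpha\Omega^{1-\alpha}.
\]
Substituting in (\ref{A2}),
\begin{equation}
t\,\bigl|TR+(\gamma+\mu)\,\partial_tC\bigr|\lesssim\Omega^{-\alpha/2}\to0\qquad(d=1,2).
\end{equation}
In these dimensions $C$ tends to a nonconstant function of $s/t$ \cite{FIN02,BCM06}. Thus, on the aging scale, the response depends on $\gamma$ and $\mu$ only through their sum.

\section{The Barrat-M\'ezard model (BMM)}

We now consider Glauber rates on a transient graph, and let the field simply shift the energies. Then $\sigma=1$ and $a_{xy}=\tau_y/(\tau_x+\tau_y)$. Metropolis rates, for which $a_{xy}$ is the indicator of $\tau_x<\tau_y$, lead to the same conclusions. In both cases $a_{xy}+a_{yx}=1$ almost surely, while $a_{0y}^\infty=0$ and $a_{y0}^\infty=1$. Therefore $\nu$ is a probability distribution with $\nu_0=0$. It gives positive weight to the set of neighbours of the origin, because the whole current passes through them. Equation (\ref{main}) becomes
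\begin{equation}
X(t,s)\simeq X_\infty+(1-X_\infty)\frac st,\qquad X_\infty=\sum_{x\ne0}\nu_xK_x. \label{BMM}
\end{equation}

For an uncorrelated observable $X_\infty=0$, so $X\simeq s/t$ and $\chi\to1/T_g$ as $C\to0$. This is the FD plot of the BM with purely activated rates. It differs from the mean-field BMM, whose FDR starts at $2T/T_g$ when $T<T_g/2$ \cite{S06}.

For $K_x=e^{-|x|/\xi}$ on $\Z^d$, the value $X_\infty=\sum_x\nu_xe^{-|x|/\xi}$ increases continuously from $0$ to $1$ as $\xi$ goes from $0$ to $\infty$. Every value in between therefore occurs for one and the same dynamics. In the limit $\xi\to\infty$, taken after $t\to\infty$, the FDT is restored. This proves, for these models, the behaviour of smooth observables predicted in \cite{JK04}.

The function with $K_0=1$, $K_x=-1/z$ for $x\sim0$, and $K_x=0$ elsewhere is also a covariance, since the adjacency matrix has norm at most $z$. It gives $X_\infty=-z^{-1}\sum_{x\sim0}\nu_x<0$. A negative value of the corresponding coefficient was seen numerically in \cite{JK04}, for a parity observable in the number partitioning problem.

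Ritort's rates can be used in the BMM too. For an uncorrelated observable, (\ref{nu}) gives
\begin{equation}
X_\infty=\gamma\,\frac{\av{\kappa^{-\alpha}\sum_{y\sim0}\tau_y[1-v(y)]^2}}{\av{\kappa^{-\alpha}\sum_{y\sim0}\tau_y[1-v(y)]}}.
\end{equation}
Since $v(y)>0$, the ratio lies strictly between $0$ and $1$. For $\gamma\ne0$ the mean-field value is thus never attained.

\section{Discussion}

The result has a simple reading. On long time scales a deep trap is filled at a rate proportional to $\kappa$ and emptied at rate $\kappa/\tau_0$. This renormalization of trapping times by returns is well known \cite{BC07,JLT14}. A field changes the conductances, and to first order $\delta\kappa=\sum_e\delta c_e^\infty(\nabla_ev)^2$. Formula (\ref{nu}) is therefore equivalent to
\begin{equation}
X_\infty=T\,\frac{\av{M_0\,\kappa^{1-\alpha}\,\partial_h\ln\kappa}}{\av{\kappa^{1-\alpha}}}.
\end{equation}
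In mean field the bonds touching the trap account for all its resistance, and one finds $\gamma$. In the BM on $\Z^d$ they account for a fraction $p$. In one and two dimensions the resistance diverges, and their share vanishes.

A note added to \cite{R03} asks which mechanisms can produce perturbed rates that depend on the arrival trap. Equation (\ref{BMM}) provides one and gives its strength. A shift of the energies changes the conductances around a deep trap, and hence its capture rate. This change is correlated with $M_0$ when the observable has spatial correlations.

The result also settles when 1S behaviour occurs in these models. By (\ref{main}) the FD plot is straight exactly when $X_\infty=\sigma$. For the BM in (\ref{BM}) this requires $\mu=-\gamma(1-p)$, in place of the mean-field condition $\mu=0$. If the perturbation respects detailed balance, then $\sigma=1$, and the only possible straight plot is that of equilibrium. Since $X_\infty$ can moreover depend on the observable, $T/X_\infty$ is not in general a temperature of the aging state.

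\section{Concluding remarks}

We have obtained the FDR and the full FD plot of trap models on all transient Cayley graphs, for activated, Glauber and Metropolis rates. The linear dependence of $X$ on $s/t$ found in the mean-field BM holds for all of them. The graph, the rates and the correlations of the observable enter only through the number $X_\infty$, which is fixed by a static network problem. For the BM with an uncorrelated observable we have also treated one and two dimensions and the limit at fixed waiting time.

Several cases are not covered. Our results concern disorder averages at $T>0$ and observables independent of the energies. We have not treated Glauber rates or correlated observables on recurrent graphs. Finally, the mean-field BMM is dominated by entropic barriers at low temperature, whereas at fixed degree we find activated behaviour. The response in the crossover, where the degree grows with the age, remains to be computed.

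\end{document}
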